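\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\NN}{\mathcal N}
\newcommand{\GG}{\mathcal G}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\Esg}{\mathcal E_{\mathrm{sg}}}
\newcommand{\Eren}{\mathcal E_{\mathrm{ren}}}
\newcommand{\Egeom}[1]{\mathcal E_{\mathrm{geom},#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Minimizing $p$-harmonic maps without growing balls]{Minimizing $p$-harmonic maps when $p\nearrow2$ in dimension 2, without growing balls}
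\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-harmonic map, renormalized energy, core energy, concentration function}
\subjclass[2020]{58E20 (49J45)}

\begin{abstract}
We give a short proof that minimizing $p$-harmonic maps from a planar domain to a compact manifold converge, along a subsequence $p\nearrow2$, to a singular harmonic map that minimizes a renormalized energy. The ball construction used by Van Schaftingen and Van Vaerenbergh is replaced by the differentiation of one monotone function: the largest energy captured by disks of given total radius. We also find that their explicit formula for the energy of the cores needs a hypothesis. It is valid when no singularity can split at equal singular energy, but their minimality statement is false for a surface of genus two. With the true core energy, the theorem holds for every compact target.
\end{abstract}

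\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, let $\NN\subset\R^\nu$ be a compact connected Riemannian manifold without boundary, and let $g\in W^{1/2,2}(\partial\Omega,\NN)$. Write
\[
 I_p(u,V)=\int_V\frac{|Du|^p}{p}.
\]
A \emph{minimizing $p$-harmonic map} minimizes $I_p(\cdot,\Omega)$ among the maps in $W^{1,p}(\Omega,\NN)$ with trace $g$. Such a map exists for $1<p<2$, whereas for $p=2$ there may be no competitor at all. The limit $p\nearrow2$ was described by Robert \textsc{Hardt} and Fang-Hua \textsc{Lin} for the circle \cite{HL}, and by Jean \textsc{Van Schaftingen} and Beno\^it \textsc{Van Vaerenbergh} for general targets \cite{VV}. We reprove the two main theorems of \cite{VV}, with a necessary correction to the second.

The vocabulary is that of Antonin \textsc{Monteil}, R\'emy \textsc{Rodiac} and \textsc{Van Schaftingen} \cite{MRV}. For a loop $\gamma$ in $\NN$, let $\lambda(\gamma)$ be the least length in its free homotopy class. A loop of constant speed with this length is a \emph{minimizing geodesic}. The \emph{systole} $\Sys$ is the least positive value of $\lambda$, and is $+\infty$ if there is none. A list of $k\ge0$ loops $(\beta_1,\dots,\beta_k)$ \emph{resolves} $g$ if some continuous map on $\bar\Omega$ minus $k$ disjoint disks has boundary values homotopic to $g$ and to the $\beta_i$. The \emph{singular energy} is
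\[
 E=\Esg(g)=\min\Bigl\{\sum_i\frac{\lambda(\beta_i)^2}{4\pi}:(\beta_i)\text{ resolves }g\Bigr\}.
\]
A \emph{minimal resolution} is a list of noncontractible minimizing geodesics that achieves this minimum. We denote by $\GG$ the set of geodesics that occur in some minimal resolution.

\begin{theorem}\label{thm:1}
If $u_p$ is a minimizing $p$-harmonic map with trace $g$ for each $p\in(1,2)$, then
\[
 \lim_{p\nearrow2}(2-p)I_p(u_p,\Omega)=\Esg(g)\in\{0\}\cup\Bigl[\frac{\Sys^2}{4\pi},+\infty\Bigr).
\]
\end{theorem}

For distinct points $x=(x_1,\dots,x_k)$ of $\Omega$, put $\Omega_\rho(x)=\Omega\setminus\bigcup_i\bar B(x_i;\rho)$. The radius $\rho$ is always so small that these disks are disjoint and contained in $\Omega$. A map $v$ with trace $g$ is \emph{renormalizable}, with singular points $x$, if it belongs to $W^{1,2}(\Omega_\rho(x),\NN)$ for all small $\rho$, the loops $v(x_i+\rho\,\cdot)$ are noncontractible, and
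\[
 \Eren(v)=\lim_{\rho\searrow0}\Bigl[I_2(v,\Omega_\rho(x))-E\log\frac1\rho\Bigr]
\]
is finite. A list of minimizing geodesics $\beta$ is \emph{tangent} to $v$ if, along some sequence $\rho\to0$, the loops $v(x_i+\rho\,\cdot)$ are bounded in $W^{1,2}$ and converge uniformly to $\beta_i$. The \emph{geometric renormalized energy} of a minimal resolution $\beta$ placed at $x$ is
\[
 \Egeom\beta(x)=\inf\Bigl\{I_2(v,\Omega_\rho(x))-E\log\frac1\rho:
 \begin{matrix}\rho>0,\ v\in W^{1,2}(\Omega_\rho(x),\NN),\\ v=g\text{ on }\partial\Omega,\ v(x_i+\rho\,\cdot)=\beta_i\end{matrix}\Bigr\}.
\]
Let $m_p(\gamma)$ be the least $p$-energy of a map on the unit disk with trace $\gamma$. For $\gamma\in\GG$, define the \emph{core energy} $Q_p$ and the \emph{entropy} $H$ of \cite{VV} by
\[
 Q_p(\gamma)=m_p(\gamma)-\frac{\lambda(\gamma)^2}{4\pi(2-p)},\qquad
 H(\gamma)=\frac{\lambda(\gamma)^2}{8\pi}\Bigl(1+2\log\frac{2\pi}{\lambda(\gamma)}\Bigr).
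\]
Both are extended to lists by summation. Finally, $\gamma$ is \emph{strictly atomic} if $\sum_i\lambda(\beta_i)^2>\lambda(\gamma)^2$ for every resolution $(\beta_i)$ of $\gamma$ by two or more noncontractible loops.

\begin{theorem}\label{thm:2}
Let $p_n\nearrow2$, and let $u_n$ be minimizing $p_n$-harmonic maps with trace $g$. Along a subsequence, $Q_{p_n}$ converges uniformly on $\GG$ to a function $Q$, and $u_n$ converges almost everywhere to a renormalizable map $u_*$ with trace $g$. This map has $\kappa\le4\pi E/\Sys^2$ singular points $a=(a_1,\dots,a_\kappa)$, all in $\Omega$, and a tangent list $\gamma$ such that:
\begin{enumerate}[(i)]
\item for all small $\rho$, $u_*$ is a minimizing harmonic map on $\Omega_\rho(a)$ for its own boundary values;
\item $\Eren(u_*)+Q(\gamma)\le\Eren(v)+Q(\beta)$ for every renormalizable map $v$ and every list $\beta$ tangent to $v$;
\item $\Egeom\gamma(a)+Q(\gamma)\le\Egeom\beta(x)+Q(\beta)$ for every minimal resolution $\beta$ and all distinct points $x$;
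\item $Q\le H$, with equality on strictly atomic geodesics. Whenever $Q(\gamma)=H(\gamma)$, and in particular when every $\gamma_i$ is strictly atomic, \textup{(ii)} and \textup{(iii)} hold with $H$ in place of $Q$.
\end{enumerate}
\end{theorem}

A geodesic $\gamma\in\GG$ can fail to be strictly atomic only through an exact identity $\lambda(\gamma)^2=\sum_i\lambda(\beta_i)^2$. This never happens for the circle or the real projective spaces.

In \cite[Theorem 2 and Proposition 6.1]{VV}, assertions (ii) and (iii) are stated with $H$ and with no hypothesis. We do not prove them in that generality, because they are false.

\begin{theorem}\label{thm:3}
There are a closed surface $\NN$ of genus two and a smooth datum $g$ on the boundary of the unit disk such that, for every limit $u_*$ in theorem \ref{thm:2}, both \textup{(ii)} and \textup{(iii)} fail with $H$ in place of $Q$.
\end{theorem}

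The gap in \cite{VV} lies in the proof of Proposition 5.1 there. Fatou's lemma is applied to the excess energy of $u_n$ on circles centered at $a_i$, but this excess has no integrable lower bound, since $u_n$ may be contractible on small circles.

Every other assertion of the two theorems of \cite{VV} is obtained here in full. (If one prescribes only homotopy classes around the points, the resulting topological renormalized energy is the minimum of $\Egeom\beta$ over those classes \cite{MRV}, so (iii) with $H$ carries over to it.) For a geodesic that is not strictly atomic, we have no formula for $Q$ and do not show that it is independent of the subsequence.

\medskip

The lower bound in \cite{VV}, like that of Christopher \textsc{Irving} and \textsc{Van Vaerenbergh} for more general integrands \cite{IV}, adapts the ball construction of Robert \textsc{Jerrard} \cite{J} and Etienne \textsc{Sandier} \cite{Sa}. Disks are grown at prescribed speeds, paused, merged and restarted, and estimates are carried along the resulting tree. We use no such process. We let $\phi(R)$ be the largest energy contained in disks of total radius $R$ that cover the singularities. Optimal disks can be taken disjoint, and $\phi'(R)$ bounds the energy on each of their boundary circles (proposition \ref{prop:polar}). This gives the lower bound, the compactness and the value of $Q$. Minimality then follows by exchanging the contents of small disks. The proofs of theorems \ref{thm:1} and \ref{thm:2} use no regularity theory, no strong convergence of the gradients as $p\nearrow2$, and no result of \cite{VV}.

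Several ingredients are borrowed. The merging of two disks comes from \cite{J,Sa}, and the use of the conjugate exponent $p'$ in \eqref{eq:Ep} from \cite{VV}. The function $\phi$ is a variant of L\'evy's concentration function, and differentiating it recalls the monotonicity trick of Michael \textsc{Struwe} \cite{Str}. An implicitly defined core energy is customary for the Ginzburg--Landau functional \cite{BBH,MRV2}. Lemma \ref{lem:ren} is essentially in \cite{MRV}, where it is also observed that singularities can combine at equal singular energy. Lemma \ref{lem:approx} is the grid argument of Fabrice \textsc{Bethuel} \cite{B}. The counterexample uses a classical quadratic differential of the kind studied by Kurt \textsc{Strebel} \cite{St}. A different elementary approach to the leading order, for sphere-valued maps, is given in \cite{CFP}.

\section{Setting: resolutions and renormalized energies}

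From now on $p\ge3/2$, and $C$ denotes constants that are independent of $p$, $n$ and $\rho$. We write $B_r=B(0;r)$, and $\Pi$ for the nearest point projection onto $\NN$.

\subsection{Resolutions}
We use four standard facts; see \cite[\S2]{MRV} and \cite{BD}. Homotopies of $W^{1/2,2}$ maps are understood in VMO.
\begin{enumerate}[(T1)]
\item Being a resolution depends only on the homotopy classes, and not on the disks. Contractible loops may be dropped, and a loop may be replaced by one of its own resolutions.
\item Loops $\beta_i\in W^{1/2,2}$ resolve $g$ if and only if, for any given $x$ and $\rho$, some map in $W^{1,2}(\Omega_\rho(x),\NN)$ has traces $g$ and $\beta_i$.
\item Every homotopy class contains a minimizing geodesic, and only finitely many classes have $\lambda$ below a given bound.
\item Adding a collar to $\Omega$ gives a Lipschitz domain $U\supset\bar\Omega$ and a map $G\in W^{1,2}(U\setminus\bar\Omega,\NN)$, continuous on $\bar U\setminus\bar\Omega$, with trace $g$ on $\partial\Omega$. The maps $G|_{\partial U}$ and $g$ have the same resolutions.
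\end{enumerate}
By (T1), every $\gamma\in\GG$ satisfies $\Esg(\gamma)=\lambda(\gamma)^2/4\pi$. For a boundary datum or a loop $f$, set $p'=p/(p-1)$ and
\begin{equation}\label{eq:Ep}
 \mathcal E_p(f)=\frac1{p(2\pi)^{p-1}}\Bigl(\inf\Bigl\{\sum_i\lambda(\beta_i)^{p'}:(\beta_i)\text{ resolves }f\Bigr\}\Bigr)^{p-1}.
\end{equation}
By (T1) and the subadditivity of $t^{p-1}$, we have $\mathcal E_p(f)\le\sum_i\mathcal E_p(\beta_i)$ whenever $(\beta_i)$ resolves $f$. Noncontractible loops satisfy $\lambda^{p'}\ge\Sys^{p'-2}\lambda^2$. Using this for the lower bound, and a minimal resolution for the upper bound, we get
\begin{equation}\label{eq:EpE}
 \mathcal E_p(f)=\Esg(f)+O(2-p).
\end{equation}
H\"older's inequality on a circle and Young's inequality read
\begin{equation}\label{eq:circle}
 \int_{\partial B_r}\frac{|u'|^p}{p}\ge\frac{\lambda(u|_{\partial B_r})^p}{p(2\pi r)^{p-1}},
 \qquad\frac{t^q}q\le\frac{t^p}p+\frac1q-\frac1p\quad(q\le p).
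\end{equation}

\subsection{Gluing}
\begin{lemma}\label{lem:glue}
Let $p\le2$, and let $\beta,\tilde\beta\in W^{1,p}(\Sph,\NN)$ satisfy $\|\beta-\tilde\beta\|_\infty\le\eps\le\eps_0(\NN)$. Then some map from $B_{1+\eps}\setminus B_1$ to $\NN$ has boundary loops $\beta$ and $\tilde\beta$ and $p$-energy at most
\[
 \omega=C\eps\Bigl(1+\int_{\Sph}|\beta'|^p+|\tilde\beta'|^p\Bigr).
\]
If $p<2$, then $|m_p(\beta)-m_p(\tilde\beta)|\le\omega$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:glue}]
Interpolate linearly along the radii and compose with $\Pi$. The radial derivative is bounded by $C$, and the angular one by $C(|\beta'|+|\tilde\beta'|)$. For the last assertion, attach this annulus to a competitor for $m_p(\beta)$ and shrink the result to the unit disk, which does not increase the energy. Then exchange $\beta$ and $\tilde\beta$.
\end{proof}

\subsection{Renormalizable maps}
\begin{lemma}\label{lem:ren}
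Let $V$ be $\Omega$ or $U$. Let $v$ belong to $W^{1,2}(V_\rho(x),\NN)$ for all small $\rho$, with trace $g$ or $G$ respectively, and put $\lambda_i=\lambda(v(x_i+\rho\,\cdot))$. Assume that $I_2(v,V_\rho(x))-E\log\frac1\rho$ is bounded above as $\rho\to0$. Then:
\begin{enumerate}[(a)]
\item this quantity has a finite limit, and $\sum_i\lambda_i^2/4\pi=E$;
\item $|Dv|-\lambda_i/(2\pi|\cdot-x_i|)$ is square integrable near $x_i$;
\item if $V=\Omega$ and all $\lambda_i>0$, then $v$ has a tangent list, reached along radii outside any prescribed null set. Every tangent list $\beta$ is a minimal resolution, and $\Egeom\beta(x)\le\Eren(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:ren}]
Put $\delta_i(r)=\int_{\partial B(x_i;r)}|Dv|^2/2-\lambda_i^2/(4\pi r)$. Since $\int_{\partial B(x_i;r)}|Dv|\ge\lambda_i$, expanding the square gives
\[
 \int_{\partial B(x_i;r)}\Bigl(|Dv|-\frac{\lambda_i}{2\pi r}\Bigr)^2\le2\delta_i(r).
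\]
Up to a constant, the quantity in the statement equals
\[
 \Bigl(\sum_i\frac{\lambda_i^2}{4\pi}-E\Bigr)\log\frac1\rho+\sum_i\int_\rho^{r_0}\delta_i .
\]
The coefficient of the logarithm is nonnegative by (T2), and so are the $\delta_i$. Hence the coefficient vanishes and the $\delta_i$ are integrable near $0$. This proves (a) and (b).

It follows that $r\sum_i\delta_i(r)\to0$ along radii $r\to0$ that avoid any given null set. The loops $v(x_i+r\,\cdot)$ then have Dirichlet energy at most $\lambda_i^2/4\pi+o(1)$, so a subsequence converges uniformly to minimizing geodesics in the same classes. Any tangent list $\beta$ is a minimal resolution by (a). Inserting the annuli of lemma \ref{lem:glue} into the holes of $\Omega_r(x)$ gives competitors for $\Egeom\beta(x)$ at a cost $o(1)$.
\end{proof}

\section{Upper bound}

\begin{proposition}\label{prop:upper}
Let $u_p$ be minimizing, with trace $g$. If $v\in W^{1,2}(\Omega_\rho(x),\NN)$ has trace $g$ and $\beta_i=v(x_i+\rho\,\cdot)\in W^{1,2}$, then, as $p\nearrow2$,
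\begin{equation}\label{eq:upper}
 I_p(u_p,\Omega)\le I_2(v,\Omega_\rho(x))+\rho^{2-p}\sum_im_p(\beta_i)+o(1).
\end{equation}
Moreover $Q_p\le H+o(1)$ uniformly on $\GG$, and $I_p(u_p,\Omega)\le E/(2-p)+C$.
\end{proposition}

\begin{proof}[Proof of proposition \ref{prop:upper}]
For \eqref{eq:upper}, fill the holes with rescaled minimizers for $m_p(\beta_i)$ and use Young's inequality. For $\gamma\in\GG$, the competitor $\gamma(y/|y|)$ gives
\begin{equation}\label{eq:cone}
 m_p(\gamma)\le\frac{\lambda(\gamma)^p}{p(2\pi)^{p-1}(2-p)}=\frac{\lambda(\gamma)^2}{4\pi(2-p)}+H(\gamma)+o(1).
\end{equation}
The last bound follows by applying \eqref{eq:upper} to a minimal resolution, which (T2) allows.
\end{proof}

\section{Lower bound}

\subsection{Reduction to finitely many singularities}

\begin{lemma}\label{lem:approx}
Let $p<2$, let $F$ be a compact subset of a bounded Lipschitz domain $V$, and let $u\in W^{1,p}(V,\NN)$ be continuous on $\bar V\setminus F$. Given a neighborhood of $F$, the map $u$ is a strong limit in $W^{1,p}(V,\NN)$ of maps that equal $u$ outside this neighborhood and are continuous on $\bar V$ except at finitely many points of it.
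\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:approx}]
Take $\eta$ and $h$ small, and put $M=\eta/8h$ and $f=|Du|^p\mathbf 1_{\{|Du|>M\}}$. By averaging over translations, choose a grid of mesh $h$ such that $u$ is $W^{1,p}$ on its edges and $h\sum_\sigma\int_{\partial\sigma}f\le4\int_Vf$, where $\sigma$ runs over the closed squares that meet $F$. We modify $u$ inside these squares.

If $\int_{\partial\sigma}|Du|\le\eta$, then $u(\partial\sigma)$ lies in a closed ball of radius $\eta$ centered on $\NN$. Approximate $u$ in $W^{1,p}(\sigma,\R^\nu)$ by a continuous map with the same trace, project onto this ball, and compose with $\Pi$. The energy is multiplied by at most $1+C\eta$.

Otherwise, Jensen's inequality gives $\int_{\partial\sigma}|Du|^p\ge4h(2M)^p\ge8hM^p$, whence $\int_{\partial\sigma}|Du|^p\le2\int_{\partial\sigma}f$. Extend $u|_{\partial\sigma}$ homogeneously from the center of $\sigma$, at a cost of at most $C_ph\int_{\partial\sigma}f$.

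The new map $v$ satisfies $I_p(v,V)\le(1+C\eta)I_p(u,V)+C_p\int_Vf$, and $\|v-u\|_p\le Ch\|Dv-Du\|_p$ by Poincar\'e's inequality on each square. Let $h\to0$, so that $\int_Vf\to0$, and then $\eta\to0$. We obtain weak convergence together with convergence of the energies, hence strong convergence.
\end{proof}

\subsection{Polar coordinates around a finite set}

Let $v\in W^{1,p}(V,\NN)$ be continuous on $\bar V\setminus S$, where $S\subset V$ is finite. Call a closed disk \emph{admissible} if it meets $S$ and its center lies in the convex hull of $S$. Fix $R_0>0$ such that all admissible disks of radius at most $R_0$ lie in $V$. An \emph{enclosure} is a family of disjoint admissible disks $D_j$ whose interiors cover $S$, and its \emph{size} is the sum of the radii $r_j$. Put
\[
 e(D)=\int_{\partial D}\frac{|v'|^p}p,\qquad
 K(R)=\inf\Bigl\{\max_je(D_j):(D_j)\text{ is an enclosure of size}<R\Bigr\}.
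\]
Here $e(D)=+\infty$ if $v|_{\partial D}\notin W^{1,p}$, and $K=0$ if $S$ is empty. The function $K$ is nonincreasing.

\begin{proposition}\label{prop:polar}
We have
\[
 \int_0^{R_0}K(R)\dd R\le I_p(v,V)\qquad\text{and}\qquad K(R)\ge\mathcal E_p(v|_{\partial V})\,R^{1-p}\quad(0<R\le R_0).
\]
\end{proposition}

\begin{proof}[Proof of proposition \ref{prop:polar}]
Let $\phi(R)$ be the maximum of $I_p(v,\bigcup_jD_j)$ over the families of at most $\#S$ admissible disks, possibly of radius zero, that cover $S$ and have total radius at most $R$. The maximum exists by compactness. The function $\phi$ is nondecreasing, with $0\le\phi\le I_p(v,V)$.

Fix $R<R_0$ at which $\phi$ is differentiable, and take a maximizing family $D_j=\bar B(c_j;r_j)$ with as few disks as possible. These disks are disjoint: two disks that meet are contained in the admissible disk with radius $r_1+r_2$ and center $(r_1c_1+r_2c_2)/(r_1+r_2)$. Enlarging only $D_j$, by a small amount $h$, therefore gives
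\[
 \int_{r_j}^{r_j+h}e(\bar B(c_j;r))\dd r\le\phi(R+h)-\phi(R)=h\phi'(R)+o(h).
\]
Thus, for any $\eps>0$, each $D_j$ has arbitrarily small enlargements with $e\le\phi'(R)+\eps$. These form an enclosure, so $K(R+\eps)\le\phi'(R)+\eps$. As $K$ is monotone, $K\le\phi'$ almost everywhere, and the first inequality follows.

Now let $(D_j)$ be an enclosure of size less than $R$, and put $t=\max_je(D_j)$. The loops $v|_{\partial D_j}$ resolve $v|_{\partial V}$, and \eqref{eq:circle} says that $\lambda(v|_{\partial D_j})^{p'}\le(pt)^{1/(p-1)}\,2\pi r_j$. Summing over $j$ gives $\mathcal E_p(v|_{\partial V})\le tR^{p-1}$.
\end{proof}

\subsection{The energy of a core}

\begin{corollary}\label{cor:disk}
For $p<2$, $\beta\in W^{1,p}(\Sph,\NN)$ and $T>0$,
\begin{equation}\label{eq:diskT}
 (2-p)\,m_p(\beta)\ge T^{2-p}\mathcal E_p(\beta)-\bigl((1+T)^{2-p}-1\bigr)\int_{\Sph}\frac{|\beta'|^p}p .
\end{equation}
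In particular,
\begin{equation}\label{eq:disk1}
 m_p(\beta)\ge\frac{\mathcal E_p(\beta)}{2-p}-\int_{\Sph}\frac{|\beta'|^p}p .
\end{equation}
\end{corollary}

\begin{proof}[Proof of corollary \ref{cor:disk}]
Extend a competitor $u$ for $m_p(\beta)$ by $\beta(y/|y|)$ to $V=B_{1+T+\eps}$. By lemma \ref{lem:approx}, it is a limit of maps with finitely many singular points, all in $B_{1+\eps}$, and the same values on $\partial V$. Proposition \ref{prop:polar} applies to them with $R_0=T$, so $I_p(u,V)\ge\mathcal E_p(\beta)T^{2-p}/(2-p)$. Subtract the energy of the extension and let $\eps\to0$. For \eqref{eq:disk1}, take $T=1$ and use $2^{2-p}-1\le2-p$.
\end{proof}

\begin{corollary}\label{cor:Q}
The functions $Q_p$ are uniformly bounded and equicontinuous on $\GG$. If $\gamma\in\GG$ is strictly atomic, then $Q_p(\gamma)\to H(\gamma)$ as $p\nearrow2$.
\end{corollary}

\begin{proof}[Proof of corollary \ref{cor:Q}]
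The set $\GG$ consists of uniformly Lipschitz loops in finitely many classes. The bounds follow from \eqref{eq:cone}, \eqref{eq:disk1} and \eqref{eq:EpE}, and the equicontinuity from lemma \ref{lem:glue}.

Let $\gamma$ be strictly atomic. By (T3), there is $\delta>0$ such that every resolution of $\gamma$ by two or more noncontractible loops has $\sum_i\lambda(\beta_i)^2\ge\lambda(\gamma)^2+\delta$. For $p$ close to $2$, it then has
\[
 \sum_i\lambda(\beta_i)^{p'}\ge\Sys^{p'-2}(\lambda(\gamma)^2+\delta)\ge\lambda(\gamma)^{p'}.
\]
Hence $\mathcal E_p(\gamma)=\lambda(\gamma)^p/(p(2\pi)^{p-1})=\int_{\Sph}|\gamma'|^p/p$. Letting $T\to\infty$ in \eqref{eq:diskT} shows that the inequality in \eqref{eq:cone} is an equality.
\end{proof}

\section{Convergence of bounded sequences}

\begin{proposition}\label{prop:compact}
Let $p_n\nearrow2$, and let $u_n\in W^{1,p_n}(\Omega,\NN)$ have trace $g$ and satisfy $I_{p_n}(u_n,\Omega)\le E/(2-p_n)+C$. Then $I_{p_n}(u_n,\Omega)-E/(2-p_n)$ is bounded. Along a subsequence, the energies are locally bounded outside a finite set $A$, and $u_n$ converges almost everywhere to a renormalizable map $u_*$ with trace $g$ and singular points in $A\cap\Omega$. For every open set $V\subset\Omega$,
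\begin{equation}\label{eq:lsc}
 I_2(u_*,V)\le\liminf_{n\to\infty}I_{p_n}(u_n,V).
\end{equation}
\end{proposition}

\begin{proof}[Proof of proposition \ref{prop:compact}]
We write $p$ for $p_n$. Extend $u_n$ by $G$ to $U$, which adds a bounded energy, and put $R_0=\min(1,\operatorname{dist}(\Omega,\partial U)/4)$. Lemma \ref{lem:approx} provides maps $v_n$, equal to $G$ near $\partial U$, with finitely many singular points, all within $R_0$ of $\Omega$, and with $\int_U\bigl||Dv_n|^p-|Du_n|^p\bigr|\le1/n$. Let $K_n$ be the function associated with $v_n$.

\emph{Step 1: disks with controlled boundary.} By proposition \ref{prop:polar},
\[
 \frac{\mathcal E_p(g)R_0^{2-p}}{2-p}\le\int_0^{R_0}K_n\le I_p(v_n,U)\le\frac E{2-p}+C.
\]
By \eqref{eq:EpE}, the left side is $E/(2-p)+O(1)$. This proves the first assertion. It also shows that the nonnegative function $K_n(R)-\mathcal E_p(g)R^{1-p}$ has integral at most $C$ over $(0,R_0)$. Consequently, for each $\rho\le R_0$,
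\[
 \frac\rho2K_n(\rho)\le\int_{\rho/2}^\rho K_n\le C.
\]
So there is an enclosure of size less than $\rho$ with $e(D_j)\le C/\rho$ for all $j$. Keep only the disks whose boundary loop $\beta_j$ is noncontractible. These loops still resolve $g$.

\emph{Step 2: these disks carry the energy.} By \eqref{eq:circle}, the kept disks have $r_j^{p-1}\ge\rho/C$. Hence $r_j^{2-p}\ge\theta_n$, where $\theta_n=(\rho/C)^{(2-p)/(p-1)}$. Rescaling \eqref{eq:disk1} gives
\begin{equation}\label{eq:each}
 I_p(v_n,D_j)\ge\frac{r_j^{2-p}\mathcal E_p(\beta_j)}{2-p}-r_je(D_j)\ge\frac{\theta_n\mathcal E_p(\beta_j)}{2-p}-\frac{Cr_j}\rho .
\end{equation}
We sum over $j$, using $\sum_j\mathcal E_p(\beta_j)\ge\mathcal E_p(g)$ and $\sum_jr_j<\rho$. Since $(1-\theta_n)/(2-p)\to\log(C/\rho)$, the energy bound and \eqref{eq:EpE} yield
\begin{equation}\label{eq:outside}
 \limsup_{n\to\infty}I_p\Bigl(u_n,U\setminus\bigcup_jD_j\Bigr)\le E\log\frac1\rho+C.
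\end{equation}
Also $\mathcal E_p(\beta_j)\ge\Sys^p/(p(2\pi)^{p-1})$, so \eqref{eq:each} gives $(2-p)I_p(u_n,D_j)\ge\Sys^2/4\pi-o(1)$. For large $n$, the number of kept disks is therefore at most $M=4\pi E/\Sys^2+1$.

\emph{Step 3: the limit map.} Pass to a subsequence along which the measures $(2-p)|Du_n|^p/p$ converge weakly on $\bar U$ to a measure $\mu$. Its support $A$ lies in $\bar\Omega$. For fixed $\rho$, every subsequence has a further one along which the kept disks converge. The limits are at most $M$ closed disks of radius at most $\rho$. By step 2, they carry $\mu$ and each has positive $\mu$-measure. As $\rho$ is arbitrary, $A$ has at most $M$ points. Each limit disk meets $A$, so the kept disks lie within $3\rho$ of $A$ for large $n$. After renaming $\rho$, \eqref{eq:outside} becomes
\begin{equation}\label{eq:log}
 \limsup_{n\to\infty}I_p(u_n,U_\rho(A))\le E\log\frac1\rho+C.
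\end{equation}
By Rellich's theorem, a subsequence converges almost everywhere to a map $u_*$, and weakly in $W^{1,q}(U_\rho(A))$ for all $q<2$ and $\rho>0$. Weak lower semicontinuity and Young's inequality give
\[
 I_q(u_*,V\cap U_\rho(A))\le\liminf_{n\to\infty}I_p(u_n,V)+\Bigl(\frac1q-\frac12\Bigr)|U|.
\]
Letting $q\nearrow2$ and $\rho\searrow0$ proves \eqref{eq:lsc} for every open $V\subset U$.

\emph{Step 4: the singular points are interior.} By \eqref{eq:lsc} and \eqref{eq:log}, lemma \ref{lem:ren} applies to $u_*$ in $U$. Thus $|Du_*|-\lambda_a/(2\pi|\cdot-a|)$ is square integrable near each $a\in A$. If $\lambda_a=0$, then the bounded map $u_*$ is $W^{1,2}$ near $a$. If $\lambda_a>0$, then $a\notin\partial\Omega$. Otherwise $U\setminus\bar\Omega$ would contain a sector with vertex $a$, on which $|Du_*|=|DG|$ is square integrable and $1/|\cdot-a|$ is not. Hence $u_*$ is renormalizable in $\Omega$, and its trace is $g$ because $u_*=G$ outside $\Omega$.
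\end{proof}

\section{Convergence of minimizers}

\begin{proof}[Proof of theorem \ref{thm:1}]
By propositions \ref{prop:upper} and \ref{prop:compact}, $I_p(u_p,\Omega)-E/(2-p)$ is bounded along every sequence $p\nearrow2$. The range of $E$ is clear from its definition.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:2}]
Propositions \ref{prop:upper} and \ref{prop:compact} give $u_*$ and its singular points $a$, and lemma \ref{lem:ren}(a) gives the bound on $\kappa$. By corollary \ref{cor:Q} and the Arzel\`a--Ascoli theorem, we may assume that $Q_{p_n}\to Q$ uniformly on $\GG$. We may also assume that
\[
 L=\lim_{n\to\infty}\Bigl[I_{p_n}(u_n,\Omega)-\frac E{2-p_n}\Bigr]
\]
exists. For every minimal resolution $\beta$ and every $r>0$, the definition of $Q_p$ gives
\begin{equation}\label{eq:scale}
 r^{2-p_n}\sum_im_{p_n}(\beta_i)-\frac E{2-p_n}\longrightarrow Q(\beta)-E\log\frac1r .
\end{equation}

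The energies are bounded on small annuli around each $a_i$. By Fubini's theorem and Fatou's lemma, almost every small $r$ therefore has the following property. Along a subsequence depending on $r$, the loops $u_n(a_i+r\,\cdot)$ are bounded in $W^{1,p_n}$ and converge almost everywhere, hence uniformly, to $\beta_i^r=u_*(a_i+r\,\cdot)\in W^{1,2}$. Use \eqref{eq:lsc} in $\Omega_r(a)$ and lemma \ref{lem:glue} in the disks. Along this subsequence,
\begin{equation}\label{eq:lower}
 I_{p_n}(u_n,\Omega)\ge I_2(u_*,\Omega_r(a))+r^{2-p_n}\sum_im_{p_n}(\beta_i^r)-o(1).
\end{equation}

\emph{Assertion} (i). Let $v\in W^{1,2}(\Omega_r(a),\NN)$ have the same boundary values as $u_*$. The terms $m_{p_n}(\beta_i^r)$ in \eqref{eq:upper} and \eqref{eq:lower} cancel, leaving $I_2(u_*,\Omega_r(a))\le I_2(v,\Omega_r(a))$. Minimality passes to $\Omega_\rho(a)$ for $\rho\ge r$.

\emph{Assertions} (ii) \emph{and} (iii). By \eqref{eq:upper} and \eqref{eq:scale},
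\begin{equation}\label{eq:Lupper}
 L\le\Egeom\beta(x)+Q(\beta)
\end{equation}
for every minimal resolution $\beta$ and all distinct points $x$. By lemma \ref{lem:ren}(c), there are radii $r\to0$ satisfying \eqref{eq:lower} along which $\beta^r$ converges to a tangent list $\gamma$. By lemma \ref{lem:glue}, replacing $\beta_i^r$ by $\gamma_i$ in \eqref{eq:lower} costs an error that tends to $0$ with $r$, uniformly in $n$. Let $n\to\infty$, using \eqref{eq:scale}, and then $r\to0$. Together with lemma \ref{lem:ren}(c) and \eqref{eq:Lupper}, this gives
\[
 L\ge\Eren(u_*)+Q(\gamma)\ge\Egeom\gamma(a)+Q(\gamma)\ge L .
\]
So these are equalities, and \eqref{eq:Lupper} is (iii). Assertion (ii) follows because $\Egeom\beta(x)\le\Eren(v)$ when $\beta$ is tangent to $v$.

\emph{Assertion} (iv). The comparison of $Q$ with $H$ is contained in proposition \ref{prop:upper} and corollary \ref{cor:Q}. If $Q(\gamma)=H(\gamma)$, replacing $Q$ by $H$ in (ii) and (iii) preserves the left sides and does not decrease the right sides.
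\end{proof}

\section{The case of colliding singularities}

This section is used only for theorem \ref{thm:3}. We first identify the limit for geodesic boundary data, and then construct a better competitor.

\begin{lemma}\label{lem:rigid}
Let $\Omega=B_1$, and let $g$ be a noncontractible minimizing geodesic with $\Esg(g)=\lambda(g)^2/4\pi$. Then the limit $u_*$ in theorem \ref{thm:2} is $u_0(y)=g(y/|y|)$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:rigid}]
Set $\tilde u(y)=u_*(2y)$ for $|y|<1/2$, and $\tilde u=u_0$ elsewhere. The added annulus has energy $E\log2$, so $\tilde u$ has the same renormalized energy and the same tangent lists as $u_*$. By (ii), $\tilde u$ minimizes the Dirichlet energy on small disks away from its singular points. It is therefore smooth and harmonic there, by Morrey's theorem \cite{Mo}. Two smooth harmonic maps on a connected domain that agree on an open subset agree everywhere \cite[Theorem 1]{Sam}. Hence $\tilde u=u_0$, and so $u_*=u_0$.
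\end{proof}

\begin{lemma}\label{lem:J}
The integral $\displaystyle J=\int_{\mathbb C}\frac{|z|^2+1-|z^2+1|}{|z^2-1|^2}$ is finite, and $J>\pi\log2$.
\end{lemma}

\begin{proof}[Proof of lemma \ref{lem:J}]
Write $z^2=te^{i\psi}$. The numerator equals $2t(1-\cos\psi)/(1+t+|z^2+1|)$. Almost everywhere, it lies strictly between $t(1-\cos\psi)/(1+t)$ and twice this amount. By the Poisson formula,
\[
 \int_0^{2\pi}\frac{1-\cos\psi}{|te^{i\psi}-1|^2}\dd\psi=\frac{2\pi}{(1+t)\max(1,t)}.
\]
So $J$ lies strictly between $\pi\int_0^\infty\min(1,t)(1+t)^{-2}\dd t=\pi\log2$ and twice this number.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:3}]
\emph{The target.} Let $\Theta$ be the graph with two vertices joined by three edges of lengths $\sqrt2\pi$, $\sqrt2\pi$ and $(2-\sqrt2)\pi$. Its three cycles have lengths $2\pi$, $2\pi$ and $2\sqrt2\pi$. Attach a flat half-cylinder along each cycle. The resulting surface is conformally a sphere with three punctures. We identify it with $\mathbb C\setminus\{\pm1\}$, with the widest cylinder at infinity.

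On each cylinder, put $\zeta=\text{arclength}+i\cdot\text{height}$. Then $\mathrm d\zeta^2$ extends to a holomorphic quadratic differential on the surface. At an end of circumference $\ell$, the function $\xi=e^{2\pi i\zeta/\ell}$ is a local coordinate, and $\mathrm d\zeta^2=-(\ell/2\pi)^2\mathrm d\xi^2/\xi^2$. These three double poles determine the differential:
\[
 \mathrm d\zeta^2=-\frac{2(z^2+1)}{(z^2-1)^2}\,\mathrm dz^2 .
\]
The flat metric is $|\mathrm d\zeta|^2$, and the vertices of $\Theta$ are $\pm i$.

Let $P$ be the pair of pants formed by the points of height at most $h$. Increase the conformal factor very near $\pm i$, so that the metric becomes smooth and $P$ still has area at most $Ch$. Let $\NN$ be the double of $P$. It is a smooth closed surface of genus two, since the metric is a product near $\partial P$. Folding $\NN$ onto $P$ and collapsing heights defines a $1$-Lipschitz map $\NN\to\Theta$, which sends the three circles of $\partial P$ isometrically onto the three cycles. These circles are therefore minimizing geodesics. Let $g$ parametrize the long one at constant speed, and let $\Omega=B_1$.

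Any resolution of $g$ projects to a resolution of the long cycle in $\Theta$. Either at least two projected loops are noncontractible, and each has length at least $2\pi$; or exactly one is, and it is homotopic to the long cycle and has length at least $2\sqrt2\pi$. In both cases $\sum_i\lambda(\beta_i)^2\ge8\pi^2$. Hence $E=2\pi$, and both $(g)$ and the pair of short circles are minimal resolutions. By lemma \ref{lem:rigid}, $u_*=u_0$. Its only singular point is $0$, its tangent geodesic is $g$, and by \eqref{eq:circle},
\begin{equation}\label{eq:single}
 \Eren(u_*)+H(g)=\Egeom g(0)+H(g)=H(g)=\pi-\pi\log2 .
\end{equation}

\emph{The competitor.} Let $w:\mathbb C\setminus\{\pm1\}\to P\subset\NN$ be the identity on $P$, and let it lower all greater heights to $h$. By conformality, $I_2(w,P)$ is the area of $P$. Outside $P$,
\[
 \frac{|Dw|^2}2=\frac{|z^2+1|}{|z^2-1|^2}
 =\frac1{2|z-1|^2}+\frac1{2|z+1|^2}-\frac{|z|^2+1-|z^2+1|}{|z^2-1|^2}.
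\]
Integrating, we find that, as $R\to\infty$,
\[
 \lim_{\rho\searrow0}\Bigl[I_2\bigl(w,B_R\setminus(B(1;\rho)\cup B(-1;\rho))\bigr)-2\pi\log\frac R\rho\Bigr]\le-J+Ch+o(1).
\]
Since $\xi=cz^{-1}(1+O(1/z))$ at infinity, the loops $w(R\,\cdot)$ converge in $C^1$ to a constant speed parametrization of the long circle, which we take as $g$. Attach the annulus of lemma \ref{lem:glue} to $w|_{B_R}$ and rescale to the unit disk. This gives a renormalizable map $v$ with trace $g$. It has two singular points $x$, and its tangent geodesics $\beta_1,\beta_2$ have length $2\pi$, so $H(\beta)=\pi$. By lemma \ref{lem:ren}(c),
\[
 \Egeom\beta(x)+H(\beta)\le\Eren(v)+H(\beta)\le\pi-J+Ch+o(1).
\]
By lemma \ref{lem:J}, for $h$ small and then $R$ large, the right side is strictly less than the value in \eqref{eq:single}. Thus (ii) and (iii) both fail with $H$.
\end{proof}

\end{document}
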